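# A short proof that four genuine QM abelian surfaces are modular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schembri found four genus 2 curves over $\mathbb Q(i)$ and $\mathbb Q(\sqrt{-3})$ whose Jacobians have quaternionic multiplication and correspond to genuine Bianchi newforms. We give a simpler proof. It rests on an elementary criterion for comparing 2-adic representations with residual image of order 3, which yields both the quaternionic multiplication and the modularity. The calculations can be done by hand. Each newform enters only through its level and five or eight tabulated Hecke eigenvalues.

## 1. Introduction

An abelian surface $A$ over an imaginary quadratic field $K$ is a *QM surface* if $\operatorname{End}_K(A)\otimes\mathbb Q$ is an indefinite quaternion division algebra over $\mathbb Q$. Let $f$ be a rational Bianchi newform of weight 2 and level $\Gamma_0(\mathfrak n)$. We say that $A$ is *modular by* $f$ if $A$ has conductor $\mathfrak n^2$ and $L(A/K,\cdot)=L(f,\cdot)^2$. The form is *genuine* if it is not a twist of a base change from $\mathbb Q$.

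Cremona [Cre] asked whether every genuine rational newform comes from an elliptic curve. Schembri [Sch] showed that the answer is no, by the following theorem. We write $s=\sqrt{-3}$ and $\omega=(-1+s)/2$ throughout.

**Theorem 1.** *The Jacobian of each curve below is a QM surface and is modular by the newform with the given LMFDB label. These newforms are genuine.*

1. $C_1: y^2=x^6+4ix^5-(6+2i)x^4+(7-i)x^3+(8i-9)x^2-10ix+3+4i$,
   *newform* 2.0.4.1-34225.3-a;
2. $C_2: y^2=x^6-(10+2s)x^5+(30+10s)x^4-(32+8s)x^3+(16-4s)x^2-(12+16s)x+16-4s$,
   *newform* 2.0.3.1-61009.1-a;
3. $C_3: y^2=(104s-75)x^6+(456+528s)x^4+(1044+500s)x^3+(2706-1038s)x^2+(342-1158s)x-1800-612s$,
   *newform* 2.0.3.1-67081.3-a;
4. $C_4: y^2=x^6-2sx^5+(2s-3)x^4+\tfrac13(54-2s)x^3+(3-20s)x^2-(30+8s)x+4s-11$,
   *newform* 2.0.3.1-123201.1-b.

*Proof.* See §4. ∎

In [Sch] the quaternionic multiplication comes from families over Shimura curves and can be certified by the algorithm of [CMSV]. The conductors are computed by machine, using [DD] at 2. For modularity, Schembri follows [DGP]: he restricts to a cubic extension, applies Livné's criterion [Liv] over this sextic field, and descends. His test list for $C_2$ has 29 entries, the largest being 2917. The list for $C_3$ is similar, while those for $C_1$ and $C_4$ are short. The place of these forms in the database is described in [CDPSV].

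We compare the representations over $K$ itself, using one trace identity (Proposition 4). Five primes suffice for each of $C_2$ and $C_3$, and eight for each of $C_1$ and $C_4$. The comparison is used twice. A Richelot isogeny gives an endomorphism $\sqrt2$, and hence a representation over $\mathbb Z_2[\sqrt2]$. Comparing this representation with its conjugate gives the quaternionic multiplication. Comparing it with the newform gives modularity, from which the conductor follows. We need no Shimura curves, no endomorphism or conductor algorithm, no ray class groups of sextic fields, and neither Livné's theorem nor a modularity lifting theorem such as that of [CN].

Several ideas are borrowed. Reducing a normalised difference of traces is the method of Faltings and Serre, and viewing it as a polynomial function is due to Livné. Proposition 4 amounts to a tangent space calculation for pseudocharacters, in the spirit of [Bel]. Other small test sets appear in [AC] and [FS]. Lemma 2 is a form of Bending's construction [Ben], and Lemma 7 is the residual test of [DGP].

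**Input from the database.** A label is defined by its record in [LMFDB], so any proof of Theorem 1 must read something from that record. We need the levels, which are also printed in [Sch, §5], and the eigenvalues at the 26 primes listed in §5. I computed the values in §5 from the curves. I did not have access to the four records and have not compared the values with them. Schembri's theorem implies that they agree, but a proof independent of his requires the reader to make this look-up. Theorems 8 and 10, which do not mention labels, are proved without it.

Section 2 constructs the endomorphism $\sqrt2$, and §3 proves the comparison criterion. The theorem is deduced in §4 from the numerical facts checked in §5.

## 2. Real multiplication

Let $F/K$ be a cyclic cubic extension with group $\langle\sigma\rangle$. For quadratics $R=ax^2-bx+c$ and $\tilde R=\tilde ax^2-\tilde bx+\tilde c$, put
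$$\langle R,\tilde R\rangle=b\tilde b-2a\tilde c-2\tilde ac .$$
Given $\lambda,\mu,\nu\in K$, put $L(R)=\lambda c+\mu b+\nu a$.

**Lemma 2.** *Let $Q\in F[x]$ be a quadratic whose coefficients form a basis of $F/K$. Let $A$ be the Jacobian of a genus 2 curve $C:y^2=\kappa N_{F/K}(Q)$ with $\kappa\in K^\times$. Suppose that*
$$\mu^2-\lambda\nu=2,\qquad L(Q)\,L(\sigma Q)=\langle Q,\sigma Q\rangle. \tag{1}$$
*Then some $\varphi\in\operatorname{End}_K(A)$ is fixed by the Rosati involution and satisfies $\varphi^2=2$ and $K(\ker\varphi)=F$.*

*Proof.* Put $Q_j=\sigma^jQ$ and $R_j=Q_{j+1}'Q_{j+2}-Q_{j+1}Q_{j+2}'$, with indices modulo 3. Let $\delta\ne0$ be the determinant of the $Q_j$ in the basis $1,x,x^2$. The $R_j$ have determinant $-2\delta^2$, and $R_j$ spans the orthogonal complement of $Q_{j+1}$ and $Q_{j+2}$.

We recall Richelot's isogeny [Ben, §3]. It is defined over $K$ and maps $A$ to the Jacobian of $C':\delta y^2=\kappa R_0R_1R_2$. The non-zero points of its kernel correspond to the three $Q_j$. It pulls the principal polarisation back to twice that of $A$. On differentials its matrix is the identity in the bases $dx/y,\ x\,dx/y$.

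The matrix $m=\left(\begin{smallmatrix}-\mu&-\nu\\ \lambda&\mu\end{smallmatrix}\right)$ has determinant $-2$ and square $2$. Write $R^m(x)=(\lambda x+\mu)^2R(mx)$. Expanding gives
$$\langle R,\tilde R^m\rangle=2\langle R,\tilde R\rangle-2L(R)L(\tilde R).$$
So (1) and its conjugates show that $R_j=u_jQ_j^m$ for some constants $u_j$. Taking determinants gives $u_0u_1u_2=\delta/4$.

Hence $(x,y)\mapsto(mx,\,2y/(\lambda x+\mu)^3)$ is an isomorphism $C'\to C$. It pulls $dx/y$ and $x\,dx/y$ back to $-(\lambda x+\mu)\,dx/y$ and $(\mu x+\nu)\,dx/y$. Let $\varphi$ be its composite with the isogeny. Then $\varphi^2$ acts as 2 on differentials, so $\varphi^2=2$. Since also $\varphi^\dagger\varphi=2$, we have $\varphi^\dagger=\varphi$. ∎

In this situation $T_2A$ is free of rank 2 over $\mathbb Z_2[\sqrt2]$, which gives a representation
$$\rho_A:G_K\longrightarrow \mathrm{GL}_2(\mathbb Z_2[\sqrt2]).$$
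Its determinant is the cyclotomic character, because $\varphi$ is self-adjoint for the Weil pairing. Its reduction modulo $\sqrt2$ is the action on $\ker\varphi$. So the residual trace is 0 on $G_F$ and 1 elsewhere.

## 3. Galois representations with residual image of order 3

Let $\Gamma$ be a profinite group and $H$ an open normal subgroup of index 3. Let $\tau:\Gamma\to\mathbb F_2$ be 0 on $H$ and 1 elsewhere. Write $\Gamma^2$ and $H^2$ for the closed subgroups generated by squares, and assume that $M=H/H^2$ is finite.

Since $\Gamma/H$ has odd order, conjugation gives a decomposition
$$M=M_0\oplus W.$$
The action on $M_0\cong\Gamma/\Gamma^2$ is trivial. The summand $W$ is an $\mathbb F_4$-vector space on which $\Gamma/H$ acts as $\mathbb F_4^\times$.

**Definition 3.** Subsets $X\subset\Gamma\setminus H$ and $Y\subset H$ form a *test pair* if $X$ generates $\Gamma/\Gamma^2$ and one of the following holds:

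- $\dim_{\mathbb F_4}W=1$, and some element of $Y$ has non-zero image in $W$;
- $\dim_{\mathbb F_4}W=2$, and the images of elements of $Y$ represent four of the five points of $\mathbb P(W)$.

**Proposition 4.** *Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_2$, with uniformiser $\pi$. Let $\rho_1,\rho_2:\Gamma\to\mathrm{GL}_2(\mathcal O)$ be continuous, with $\det\rho_1=\det\rho_2\equiv1$ and $\operatorname{tr}\rho_1\equiv\operatorname{tr}\rho_2\equiv\tau \pmod\pi$. If their traces agree on a test pair, then they agree on $\Gamma$.*

*Proof.* Suppose not. Divide $\operatorname{tr}\rho_1-\operatorname{tr}\rho_2$ by the largest possible power of $\pi$ and reduce. This gives a non-zero continuous class function $t:\Gamma\to\mathcal O/\pi$ with $t(1)=0$, which vanishes on $X\cup Y$.

The identity $\operatorname{tr}(gh)+\det(h)\operatorname{tr}(gh^{-1})=\operatorname{tr}(g)\operatorname{tr}(h)$ for $2\times2$ matrices gives
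$$t(gh)+t(gh^{-1})=\tau(g)t(h)+\tau(h)t(g)\qquad(g,h\in\Gamma).\tag{2}$$
The pairs $(1,g)$ and $(g,g)$ show that $t(g^{-1})=t(g)$ and $t(g^2)=0$. The pair $(g^2,g)$ then shows that $t(g^3)=0$ for $g\notin H$.

*Step 1: $t$ is a quadratic function on $M$.* Let $h,k,l\in H$. By (2) we have $t(hk^2)=t(h)$, so $t|_H$ factors through $M$. Put $\beta(h,k)=t(hk)+t(h)+t(k)$. For any $g\notin H$, add the instances of (2) for $(g,hk)$, $(gk^{-1},h)$ and $(hg,k)$. The result is
$$\beta(h,k)=t(ghk)+t(gkh).$$
Using this with $lg$ and with $gk$ in place of $g$, we get
$$\beta(h,k)+\beta(h,l)=t(ghkl)+t(gkhl)+t(gkhl)+t(gklh)=\beta(h,kl).$$
So the symmetric function $\beta$ is biadditive.

*Step 2: $t$ vanishes on $H$.* Fix $g\notin H$. In $\Gamma/H^2$ we have $g^3\in M_0$, and $(zg)^3=zg^3$ for $z\in M_0$. So every element of $M_0$ is the cube of an element outside $H$, and $t$ vanishes on $M_0$. Also $\beta(M_0,W)=0$, because $\beta$ is invariant and the three conjugates of a vector in $W$ sum to zero. Thus $t|_H$ depends only on the component in $W$.

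The three non-zero vectors of a line in $W$ are conjugate, so $t$ defines a function on $\mathbb P(W)$. If $\dim W=1$, the step is complete. If $\dim W=2$, note that a quadratic function on $\mathbb F_2^4$ has sum zero. So the five values of $t$ on $\mathbb P(W)$ sum to zero. Four of them vanish, hence all do.

*Step 3: $t$ vanishes outside $H$.* Choose a square $\gamma\notin H$, so that $t(\gamma)=0$. By (2) and Step 2, we have $t(xy)=t(x)+t(y)$ for $x,y\in\gamma H$. Put $\chi(h)=t(\gamma h)=t(h\gamma)$ for $h\in H$. Then
$$\chi(h)+\chi(k)=t(h\gamma\cdot\gamma k)=t(\gamma\cdot\gamma kh)=\chi(kh),\qquad \chi(\gamma h\gamma^{-1})=\chi(h).$$
So $\chi$ is an invariant homomorphism on $M$. It therefore kills $W$ and extends to a homomorphism on $\Gamma/\Gamma^2$.

As $\gamma$ is a square, $\chi(\gamma)=0$. Hence $t=\chi$ on $\gamma H$, and by inversion also on $\gamma^{-1}H$. Thus $\chi$ vanishes on $X$, so $\chi=0$. This gives $t=0$, a contradiction. ∎

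Now let $K$ be imaginary quadratic of class number one. Let $S$ be a finite set of primes containing those above 2 and those ramified in $F$. Take $\Gamma=G_{K,S}$ and $H=G_{F,S}$, the Galois groups of the maximal extension unramified outside $S$.

**Lemma 5.** *If the $S$-class group of $F$ has odd order, then $\dim_{\mathbb F_4}W=1+n$, where $n$ is the number of primes of $S$ which split in $F$.*

*Proof.* By Kummer theory, $M$ and $M_0$ are dual to the $S$-units modulo squares of $F$ and of $K$. By the unit theorem these have $\mathbb F_2$-dimensions $3+|S|+2n$ and $1+|S|$. ∎

## 4. Proof of modularity

Let $A$ be the Jacobian of one of the four curves. All the calculations we need are collected in one statement.

**Proposition 6.** *There are a set $S$ of three primes of $K$ including the prime above 2, a cyclic cubic extension $F/K$, and sets $X,Y$ of primes outside $S$, such that:*

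(a) *Lemma 2 applies with the field $F$, which is not Galois over $\mathbb Q$, and $A$ has good reduction outside $S$.*

(b) *Frobenius elements at $X$ and $Y$ form a test pair.*

(c) *$F$ is the only cyclic cubic extension of $K$ unramified outside $S$ in which every prime of $Y$ splits.*

(d) *For $\mathfrak p\in X\cup Y$ the Frobenius polynomial of $A$ is $(T^2-a_{\mathfrak p}T+N\mathfrak p)^2$, with $a_{\mathfrak p}$ the integer listed in §5. For some $\mathfrak p\in Y$ we have $N\mathfrak p+1-a_{\mathfrak p}\equiv2\pmod4$.*

*Proof.* See §5. ∎

By (d), $\operatorname{tr}\rho_A(\mathrm{Frob}_{\mathfrak p})=a_{\mathfrak p}$ on $X\cup Y$. This integer is odd on $X$ and even on $Y$.

**Lemma 7.** *A continuous representation $\Gamma\to\mathrm{GL}_2(\mathbb F_2)$ with trace 1 on $X$ and trace 0 on $Y$ has kernel $H$ and trace $\tau$.*

*Proof.* The elements of trace 1 in $\mathrm{GL}_2(\mathbb F_2)\cong S_3$ are those of order 3. So the sign character is trivial on $X$, hence on $\Gamma$, and the image has order 3. The primes of $Y$ split in the cubic field cut out, which is therefore $F$ by (c). ∎

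We use Faltings' theorem [Fal] that $V_\ell A$ is semisimple and that $\operatorname{End}_K(A)\otimes\mathbb Q_\ell=\operatorname{End}_{G_K}(V_\ell A)$.

**Theorem 8.** *$A$ is a QM surface, and it is geometrically simple.*

*Proof.* Apply Proposition 4 to $\rho_A$ and its conjugate under $\sqrt2\mapsto-\sqrt2$. It shows that $\operatorname{tr}\rho_A$ takes values in $\mathbb Z_2$. For a semisimple two-dimensional representation with traces in $\mathbb Q_2$ there are two possibilities. Either it can be realised over $\mathbb Q_2$, or the $\mathbb Q_2$-span of its image is a quaternion division algebra $D$.

In the first case it can be realised over $\mathbb Z_2$, and by Lemma 7 the group $H$ acts trivially modulo 2. Then 4 divides $\det(\mathrm{Frob}_{\mathfrak p}-1)=N\mathfrak p+1-a_{\mathfrak p}$ for every $\mathfrak p\in Y$. This contradicts (d).

So $V_2A$ has rank one over $D$, and $\operatorname{End}_K(A)\otimes\mathbb Q_2\cong D^{\mathrm{op}}$. Hence $\operatorname{End}_K(A)\otimes\mathbb Q$ is a quaternion division algebra. It is indefinite because it contains $\mathbb Q(\sqrt2)$.

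If $A$ were not geometrically simple, its geometric endomorphism algebra would be $M_2(E)$ with $E$ imaginary quadratic. The group $\Gamma$ would act on $E$ through a non-trivial quadratic character. Elements outside the kernel would anticommute with a generator of $E$, and so have trace zero. Some element of $X$ would be among them, but the traces on $X$ are odd. ∎

A different way to distinguish QM surfaces from squares of elliptic curves is studied in [Flo].

On the automorphic side we need only the Galois representations attached to Bianchi newforms, as in [Sch]. They were first constructed by Harris–Soudry–Taylor, Taylor and Berger–Harcos.

**Theorem 9** ([Mok, Theorem 1.1], [Var]). *Let $f$ be a rational Bianchi newform of weight 2 and level $\Gamma_0(\mathfrak n)$. For each $\ell$ there is a continuous semisimple $\rho_{f,\ell}:G_K\to\mathrm{GL}_2(\overline{\mathbb Q}_\ell)$ with the following properties. At $\mathfrak p\nmid\ell\mathfrak n$ it is unramified, with Frobenius polynomial $T^2-a_{\mathfrak p}(f)T+N\mathfrak p$. At every $\mathfrak p\nmid\ell$ its Weil–Deligne representation agrees, up to semisimplification, with the local Langlands parameter of $f$.*

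**Theorem 10.** *Let $f$ be a rational Bianchi newform of weight 2 whose level is supported on $S$. Suppose that $a_{\mathfrak p}(f)=a_{\mathfrak p}$ for all $\mathfrak p\in X\cup Y$. Then $A$ is modular by $f$, and $f$ is genuine.*

*Proof.* The representation $\rho_{f,2}$ factors through $\Gamma$ and has cyclotomic determinant. We may take it to have values in $\mathrm{GL}_2(\mathcal O)$, with $\sqrt2\in\mathcal O$. Its semisimplified reduction has characteristic polynomials over $\mathbb F_2$, so it can be realised over $\mathbb F_2$ [DS, Lemme 6.13]. By Lemma 7 the residual trace is $\tau$.

Proposition 4 now gives $\operatorname{tr}\rho_{f,2}=\operatorname{tr}\rho_A$. So the Frobenius polynomial of $A$ is the square of that of $f$ at every prime outside $S$. By Chebotarev's theorem,
$$V_\ell A\otimes\overline{\mathbb Q}_\ell\cong\rho_{f,\ell}\oplus\rho_{f,\ell}\quad\text{for every }\ell .$$

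Let $\mathfrak p$ be any prime, and choose $\ell$ with $\mathfrak p\nmid\ell$. A quaternion division algebra cannot act on a rational vector space of dimension 1 or 2. So the semistable reduction of $A$ has no toric part, and $A$ has potentially good reduction. Thus $\rho_{f,\ell}$ has no monodromy at $\mathfrak p$, and its Frobenius eigenvalues have equal absolute values.

The second fact shows that the local component of $f$ is not a twist of the Steinberg representation. So its parameter has no monodromy either. By Theorem 9, $f$ and $\rho_{f,\ell}$ have the same Euler factor and conductor exponent at $\mathfrak p$. Hence $A$ is modular by $f$.

Suppose that $f$ is a twist of a base change. Then the conjugate of $\rho_{f,2}$ under $\operatorname{Gal}(K/\mathbb Q)$ is a twist of $\rho_{f,2}$. Comparing determinants shows that the twisting character has values $\pm1$. So the two residual traces agree, and $F$ is Galois over $\mathbb Q$. This contradicts (a). ∎

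*Proof of Theorem 1.* Identify $(1+s)/2$ with the LMFDB generator of $\mathbb Q(\sqrt{-3})$. The four newforms have levels
$$(2+i)^2(6-i)^2,\qquad(1+2s)^2(4-s)^2,\qquad(2-s)^2(5-2s)^2,\qquad s^6(1+2s)^2,$$
which are supported on the respective sets $S$. That their eigenvalues on $X\cup Y$ are the integers of §5 is the look-up described in §1. Theorems 8 and 10 then apply. ∎

## 5. Examples

We now prove Proposition 6. Write each curve as $y^2=P(x)$, and write $F=K(\theta)$ with $\theta$ a root of a cubic $g$. The symbol $(p,r)$ denotes the prime above $p$ at which $i\equiv r$, respectively $s\equiv r$. Discriminants are given up to units. For Lemma 2 we list $Q$ and $(\lambda,\mu,\nu)$. The norm of $Q$ and the identities (1) are checked by expanding.

Three methods are common to all the curves.

**Class groups.** An ideal $\mathfrak a$ of $F$ is a lattice of rank 6 and determinant $|d_F|N\mathfrak a^2$ for the form $\sum|x|^2$, summed over the six complex embeddings. Hermite's constant satisfies $\gamma_6^6=64/3$ [Bli]. By the arithmetic–geometric mean inequality, $\mathfrak a$ has a non-zero element of norm at most $B\cdot N\mathfrak a$, where
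$$B=\frac{\sqrt{|d_F|}}{27\sqrt3},\qquad |d_F|=|d_K|^3N\mathfrak f^2,$$
and $\mathfrak f$ is the conductor of $F/K$. So the primes of norm at most $B$ generate the class group.

Call a prime of $K$ *harmless* if the primes above it have odd order in the $S$-class group of $F$. Primes in $S$ and primes which do not split are harmless. For $z\in\mathcal O_K$ we have $g(z)=N_{F/K}(z-\theta)$. So a prime dividing $g(z)$ exactly once is harmless if the other prime factors are. Lemma 5 applies once every prime of norm at most $B$ is harmless.

**Frobenius classes.** For $\mathfrak p\in X$ we list the quadratic symbols of $i$ (respectively $-1$) and of the three given generators of the primes in $S$, writing 1 for a non-residue. In each case the four vectors are independent, so $X$ generates $\Gamma/\Gamma^2$.

For $Y$, let $\zeta$ generate $\mathbb F_4^\times$, and let $\eta\in F^\times$ be such that $F(\sqrt\eta)/F$ is unramified outside $S$. If $h\in H$ multiplies $\sqrt{\sigma^j\eta}$ by $(-1)^{e_j}$, put
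$$[\eta](h)=e_0+e_1\zeta+e_2\zeta^2.$$
These are linear forms on $W$, for one fixed identification of $\Gamma/H$ with $\mathbb F_4^\times$. At a Frobenius element the $e_j$ are quadratic residue symbols.

**Frobenius polynomials.** Let $\mathfrak p\mid p$ have norm $q$. The trace of $\rho_A(\mathrm{Frob}_{\mathfrak p})$ is $u+v\sqrt2$, with $u,v\in\mathbb Z$ and $|u|+|v|\sqrt2\le2\sqrt q$. The integer $u$ is odd exactly when $\mathfrak p$ is inert in $F$.

At a prime where the equation has good reduction, write $P^{(p-1)/2}\equiv\sum c_nx^n$ and put
$$U=\begin{pmatrix}c_{p-1}&c_{p-2}\\ c_{2p-1}&c_{2p-2}\end{pmatrix}.$$
Manin's congruence [Man] says that the Frobenius polynomial modulo $p$ is $T^2\det(T-U)$ if $q=p$. If $q=p^2$, replace $U$ by $UU^{(p)}$, where $U^{(p)}$ has the $p$-th powers as entries.

At each prime $(p,r)$ in the tables, $U$ is the scalar matrix $a_{\mathfrak p}$. Hence $p\mid v$, so $v=0$, and $u$ is determined by its parity and its residue modulo $p$.

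For hand calculation, the $c_n$ with $n<p$ follow from the recurrence expressing $2PJ'+P'J\equiv0$, where $J=P^{(p-1)/2}$. When $\mathfrak p\nmid\lambda\nu$, the first row of $U$ suffices, because $U$ commutes with the action of $\varphi$.

The congruence in (d) holds at the first prime of $Y$ in every case.

**Curve 1.** Take $S=\{1+i,\ 2+i,\ 6-i\}$ and
$$g=z^3+(1-i)z^2+(2-i)z-i,\qquad\sigma\theta=i(\theta^2+\theta+2),$$
$$Q=x^2-\big((1-i)\theta-2i\big)x-i\theta^2-(1+2i)\theta-1-i,\qquad(\lambda,\mu,\nu)=(1+i,\ i-1,\ -2).$$

- We have $P=N(Q)$, with discriminant $2^3(2+i)^6(6-i)^4$.
- The discriminant of $g$ is $(6-i)^2$. So $\mathfrak f=(6-i)$, and $F$ is not Galois over $\mathbb Q$.
- Here $B<7$. The primes $1+i$ and $2-i$ are inert, and $2+i\in S$ splits. So $\dim W=2$.
- A cyclic cubic extension unramified outside $S$ can ramify only at $6-i$, and tamely. There is only one such extension, which gives (c).

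| $X$ | $(5,2)$ | $(13,5)$ | $(13,8)$ | $(17,4)$ |
|---|---|---|---|---|
| symbols | 1100 | 1110 | 1001 | 0110 |
| $a_{\mathfrak p}$ | $-1$ | $-3$ | $-1$ | $-5$ |

For $Y$ we use the $S$-units $\theta$ and $\theta+1$.

| $Y$ | $(17,13)$ | $(41,9)$ | $(73,46)$ | $(11)$ |
|---|---|---|---|---|
| $\theta,\sigma\theta,\sigma^2\theta$ | $8,10,11$ | $6,27,16$ | $9,71,38$ | $-2-i,\ 3i-3,\ 4-i$ |
| $([\theta]:[\theta+1])$ | $(1:1)$ | $(1:0)$ | $(0:1)$ | $(1:\zeta^2)$ |
| $a_{\mathfrak p}$ | $-4$ | $-8$ | $0$ | $4$ |

The prime $(11)$ needs one more step. There $U=\left(\begin{smallmatrix}-4-3i&-1+3i\\1-3i&-5\end{smallmatrix}\right)$ and $UU^{(11)}=4$, so $u\equiv4$ and $v\equiv0\pmod{11}$. Over $\mathbb F_{121}$ the polynomial $P$ has two linear and two quadratic factors, so Frobenius fixes exactly four points of $A[2]$. Writing $\rho_A(\mathrm{Frob})=1+\sqrt2Z$, this means that $Z$ is invertible. Therefore $122-u-v\sqrt2=2\det Z$ is twice a unit. With the Weil bound this forces $v=0$ and $u=4$.

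**Curve 2.** Take $S=\{2,\ 1+2s,\ 4-s\}$ and
$$g=z^3-4\omega z^2+(4+2s)z-2s,\qquad\theta'=\sigma\theta=\theta(\theta-5\omega)/s,$$
$$Q=x^2-(\omega\theta+s\theta'+6+2s)x+3\omega\theta+(2s-1)\theta'+10+6s,\qquad(\lambda,\mu,\nu)=s^{-1}(1,\ s-1,\ 4-2s).$$

- We have $P=N(Q)$, with discriminant $12^6(1+2s)^4(4-s)^4$. The prime $s$ is treated below.
- The discriminant of $g$ is $12(1+2s)^2(4-s)^2$. The prime $s$ splits and $\mathfrak f=2(1+2s)(4-s)$, so $F$ is not Galois over $\mathbb Q$.
- Here $B<110$. Factoring $g$ modulo the primes up to this bound shows that eleven of them split. They are the odd primes appearing in the following values, so they are harmless and $\dim W=1$.

$$\begin{aligned}
g(0)&=-2s, & g(2+\omega)&=3(5+2s), & g(\omega^2)&=4-3s,\\
g(1)&=7-2s, & g(-2\omega)&=-2(7+2s), & g(\omega)&=-(8+s),\\
g(s)&=s(5+4s), & g(2+3\omega)&=-3(7-4s), & g(1-\omega)&=-s(10+s),\\
g(3\omega-1)&=-3(10-s), & g(-2\omega^2)&=-2(1-6s).
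\end{aligned}$$

| $X$ | $(7,2)$ | $(7,5)$ | $(13,7)$ | $(31,11)$ |
|---|---|---|---|---|
| symbols | 1010 | 1001 | 0110 | 1011 |
| $a_{\mathfrak p}$ | $-1$ | $-1$ | $-5$ | $9$ |

Take $Y=\{(s)\}$. Modulo $s$ we have
$$P(x)\equiv(x-1)^3(x+1)(x^2+x+2),\qquad s^{-6}P(1-s+3x)\equiv x(x^2+x+2).$$
These two models give distinct genus one components in the special fibre of a regular model. So $A$ has good reduction at $s$, isogenous to the product of the two components [BLR, §§9.2, 9.5]. Each has six points over $\mathbb F_3$, so $a_{(s)}=-2$.

By Hensel's lemma $P$ has exactly two roots in $K_s$, so exactly one conjugate of $Q$ splits there. The square root of $\eta=\operatorname{disc}Q$ lies in $K(A[2])$, and we obtain $[\eta](\mathrm{Frob}_{(s)})\neq0$. This completes (b).

For (c), the cubic characters unramified outside $S$ are the characters of $(\mathcal O_K/\mathfrak f)^\times$ modulo cubes and $\omega$, a group of order 9. The class of $s$ in this group is non-trivial, since $s\equiv1\not\equiv\omega\pmod2$ and $s$ is not a cube modulo $1+2s$. So only one cubic field splits $s$.

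**Curve 3.** Take $S=\{2,\ 2-s,\ 5-2s\}$ and
$$g=z^3-2sz^2-4z-6,\qquad\sigma\theta=\omega\theta+1+s,$$
$$Q=(2-s)x^2-\big(\omega s\theta^2+(2s-4)\theta+2+2s\big)x+\theta^2+2+2s,\qquad(\lambda,\mu,\nu)=(\omega,\ 2,\ 2\omega^2).$$

- We have $P=-s(5-2s)N(Q)$, and $N(Q)$ has discriminant $12^6(2-s)^{18}(5-2s)^4$.
- The discriminant of $g$ is $\mathfrak f^2$, where $\mathfrak f=2(2-s)(5-2s)$. So $F$ is not Galois over $\mathbb Q$.
- Here $B<116$, and nine primes up to this bound split. Each of the following values introduces one of them, so they are harmless and $\dim W=1$.

$$\begin{aligned}
g(-1)&=-s(2-s), & g(\omega)&=-s(1-2s), & g(2)&=-2s(4-s),\\
g(1)&=-s(2-3s), & g(-2-\omega)&=-s(4+3s), & g(2\omega^2)&=2s(4-3s),\\
g(3s)&=3(2-s)(5-4s), & g(-1-3\omega)&=-s(1-2s)(2-5s), & g(\omega-4)&=-s(2-3s)(10-s).
\end{aligned}$$

| $X$ | $(7,5)$ | $(13,6)$ | $(31,20)$ | $(61,27)$ |
|---|---|---|---|---|
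| symbols | 1000 | 0101 | 1011 | 0100 |
| $a_{\mathfrak p}$ | $1$ | $-3$ | $9$ | $-1$ |

Take $Y=\{(s)\}$. Modulo $s$ we have
$$s^{-4}P(sx)\equiv-(x-1)(x^2+1),\qquad s^{-4}P(sx-1)\equiv(x+1)(x^2+1).$$
Both elliptic curves have six points over $\mathbb F_3$, and $P$ has exactly two roots in $K_s$. Also $s$ is not a cube modulo $2-s$. The arguments for Curve 2 now give good reduction at $s$ with $a_{(s)}=-2$, together with (b) and (c).

**Curve 4.** Take $S=\{2,\ s,\ 1+2s\}$ and
$$g=z^3-2\omega,\qquad\sigma\theta=\omega\theta,$$
$$Q=x^2-s^{-1}(\theta^2+2\theta-2)x+1+2\theta-\omega\theta^2,\qquad(\lambda,\mu,\nu)=(\omega,\ \omega,\ 2s-\omega).$$

- We have $P=N(Q)$, with discriminant $2^{12}\cdot3\,(1+2s)^6$.
- The primes 2 and $s$ ramify in $F$, and $1+2s$ splits. The prime $(7,2)$ splits and $(7,5)$ does not, so $F$ is not Galois over $\mathbb Q$.
- The conductor divides $6s$, so $B\le12$. Since $g(1)=2-s$, the prime $(7,2)$ is harmless. So $\dim W=2$.

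| $X$ | $(7,5)$ | $(13,7)$ | $(19,4)$ | $(19,15)$ |
|---|---|---|---|---|
| symbols | 1010 | 0111 | 1100 | 1111 |
| $a_{\mathfrak p}$ | $-3$ | $-3$ | $-3$ | $-5$ |

For $Y$ we use the $S$-units $\theta+1$ and $\theta+s$.

| $Y$ | $(7,2)$ | $(61,34)$ | $(67,59)$ | $(79,47)$ |
|---|---|---|---|---|
| $\theta,\sigma\theta,\sigma^2\theta$ | $1,4,2$ | $6,38,17$ | $5,11,51$ | $5,36,38$ |
| $([\theta+1]:[\theta+s])$ | $(1:\zeta^2)$ | $(1:0)$ | $(1:1)$ | $(0:1)$ |
| $a_{\mathfrak p}$ | $-2$ | $0$ | $-8$ | $-6$ |

For (c), a cyclic cubic extension unramified outside $S$ is generated by a cube root of some $(2\omega)^a2^bs^c(1+2s)^d$, with exponents taken modulo 3. Suppose that the primes of $Y$ split in it.

- At $(61,34)$, both $s$ and $1+2s$ are cubes and 2 is not, so $b=0$.
- At $(7,2)$, we have $s\equiv2$ and $1+2s\equiv-2$, so $c+d=0$.
- At $(79,47)$, the ratio $s/(1+2s)\equiv-2$ is not a cube, so $c=d=0$.

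The extension is therefore $F$. This completes the proof of Proposition 6. ∎

## References

[AC] A. Argáez-García and J. Cremona, *Black box Galois representations*, arXiv:1709.06430.

[Bel] J. Bellaïche, *Pseudodeformations*, Math. Z. 270 (2012).

[Ben] P. R. Bending, *Curves of genus 2 with $\sqrt2$ multiplication*, arXiv:math/9911273.

[Bli] H. F. Blichfeldt, *The minimum values of positive quadratic forms in six, seven and eight variables*, Math. Z. 39 (1935).

[BLR] S. Bosch, W. Lütkebohmert and M. Raynaud, *Néron Models*, Springer, 1990.

[CDPSV] J. Cremona, L. Dembélé, A. Pacetti, C. Schembri and J. Voight, *On rational Bianchi newforms and abelian surfaces with quaternionic multiplication*, arXiv:1907.12103.

[CMSV] E. Costa, N. Mascot, J. Sijsling and J. Voight, *Rigorous computation of the endomorphism ring of a Jacobian*, Math. Comp. 88 (2019).

[CN] A. Caraiani and J. Newton, *On the modularity of elliptic curves over imaginary quadratic fields*, arXiv:2301.10509.

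[Cre] J. Cremona, *Abelian varieties with extra twist, cusp forms, and elliptic curves over imaginary quadratic fields*, J. London Math. Soc. 45 (1992).

[DD] T. Dokchitser and C. Doris, *3-torsion and conductor of genus 2 curves*, Math. Comp. 88 (2019).

[DGP] L. Dieulefait, L. Guerberoff and A. Pacetti, *Proving modularity for a given elliptic curve over an imaginary quadratic field*, Math. Comp. 79 (2010).

[DS] P. Deligne and J.-P. Serre, *Formes modulaires de poids 1*, Ann. Sci. École Norm. Sup. 7 (1974).

[Fal] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983).

[Flo] E. Florit, *Non-split Cartan curves and a characterization of fake elliptic curves*, arXiv:2608.03934.

[FS] N. Freitas and I. Sánchez-Rodríguez, *Comparing Galois representations in the residually reducible case*, arXiv:2510.12956.

[Liv] R. Livné, *Cubic exponential sums and Galois representations*, Contemp. Math. 67 (1987).

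[LMFDB] The LMFDB Collaboration, *The L-functions and modular forms database*, www.lmfdb.org.

[Man] Yu. I. Manin, *The Hasse–Witt matrix of an algebraic curve*, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961).

[Mok] C. P. Mok, *Galois representations attached to automorphic forms on $\mathrm{GL}_2$ over CM fields*, Compos. Math. 150 (2014).

[Sch] C. Schembri, *Examples of genuine QM abelian surfaces which are modular*, arXiv:1804.07225.

[Var] I. Varma, *Local-global compatibility for regular algebraic cuspidal automorphic representations when $\ell\ne p$*, Forum Math. Sigma 12 (2024).
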